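\documentclass[12pt]{amsart}
\usepackage{amssymb}
\def\C{\mathbb C}
\def\D{\mathbb D}
\def\bC{{\overline{\C}}}
\def\hJ{{\widehat J}}
\def\dist{\operatorname{dist}}
\def\diam{\operatorname{diam}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\newtheorem{lem}{Lemma}
\newtheorem*{thm}{Theorem}

\title[Two completely invariant domains]{A short proof of the theorem on
two completely invariant domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bergweiler and Eremenko proved that if a meromorphic function with finitely
many singular values has two completely invariant Fatou components, then these
components contain all singular values and their common boundary is a Jordan
curve. We give a simpler proof of their theorem. The singular values are located
by a crossing argument for two closed curves. Local connectivity of the Julia set
is obtained from a normal family argument, which treats attracting and parabolic
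basins together and needs no expanding metric.
\end{abstract}

\maketitle

\section{Introduction and main result}

Throughout, $f$ is meromorphic in $\C$ and is neither constant nor a M\"obius
transformation. Background on the iteration of such functions can be found in
\cite{Ber}, and for the rational case in \cite{Mil}. We write $J$ for the Julia
set of $f$ in $\C$, and $A$ for the set of \emph{singular values}, that is, of
critical and asymptotic values. The class $S$ is defined by the condition that
$A$ is finite. In this case $f$ is a covering over $\bC\setminus A$.

A component $D$ of the Fatou set with $f^{-1}(D)=D$ is called a
\emph{completely invariant domain}. For rational functions with two such domains
the picture is classical: the domains are attracting or parabolic basins, they
contain all critical values, and they are the two sides of a Jordan curve. See
Fatou \cite[pp.~300--303]{Fat}, Brolin \cite{Bro} and Steinmetz \cite{Ste}.
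Completely invariant domains of transcendental functions in $S$ were studied by
Baker, Kotus and L\"u \cite{BKL} and by Cao and Wang \cite{CW}. Bergweiler and
Eremenko \cite{BE} then extended the classical picture to these functions. The
purpose of this note is to give a simpler proof of their result.

\begin{thm}
Suppose that $f\in S$ has two completely invariant domains $D_1$ and $D_2$.
Then the following hold.
\begin{itemize}
\item[$(i)$] For $j=1,2$, the domain $D_j$ is the basin of an attracting,
possibly superattracting, fixed point, or the basin of one petal at a fixed point
of multiplier $1$.
\item[$(ii)$] Every singular value lies in $D_1$ or in $D_2$.
\item[$(iii)$] Neither domain contains two asymptotic values. For every
asymptotic value $a$ and every $\epsilon$ with
$0<\epsilon<\dist(a,A\setminus\{a\})$, exactly one component of
$\{z:|f(z)-a|<\epsilon\}$ is unbounded.
\item[$(iv)$] The set $J\cup\{\infty\}$ is a Jordan curve on the Riemann sphere.
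\end{itemize}
\end{thm}

The model case is $f(z)=\tan z$, to which we return in \S\ref{examples}. It is
shown in \cite{BE} that the curve in (iv) need not be a quasicircle, and that
(ii) can fail when $A$ is infinite.

To our knowledge, the proof in \cite{BE} is the only one in the literature for
transcendental $f$. It obtains (ii) from a global description of $f$ over an
annulus containing $J$, and (i) from the absence of Baker domains in the class
$S$. For (iv) it uses the hyperbolic metric and has two cases. The parabolic case
requires an absorbing Jordan domain, a repelling fixed point accessible from both
sides, the Denjoy--Wolff theorem and an analysis of itineraries. Expanding
metrics also underlie the results on local connectivity of Tan and Yin \cite{TY}
for rational functions, of Alhamed, Rempe and Sixsmith \cite{ARS} for entire
functions, and of Bara\'nski, Fagella, Jarque and Karpi\'nska \cite{BFJK} for
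attracting basins of finite degree.

None of these constructions is needed here. A singular value outside
$D_1\cup D_2$ would produce two closed curves that cross exactly once. This gives
(ii), and (ii) excludes Baker domains. For (iv) we cut the sphere along a
continuum which contains the singular orbits and meets $J\cup\{\infty\}$ in at
most three points. Pulling back what remains of $J$ gives small neighborhoods
with finite boundary at all but countably many points of $J$. The remaining
points need no attention, because a continuum cannot fail to be locally connected
only on a countable set.

Several ingredients are borrowed. Lemma~\ref{boundary} and the accessibility of
$\infty$ are due to Baker, Kotus and L\"u \cite{BKL}. The lifting argument in
Lemma~\ref{connected} and the use of Lindel\"of's theorem for (iii) are taken
from \cite{BE}. We include proofs of all of these. Planar separation arguments
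for domains with connected preimages go back to Baker; see Rempe-Gillen and
Sixsmith \cite{RS} for their scope and their limits. Lemma~\ref{shrink} is a form
of the well-known shrinking lemma \cite{LM}. Splitting off the time that an orbit
spends near a parabolic point, as in Lemma~\ref{ends}, is the idea behind the
jump transformation \cite{ADU}. Deducing local connectivity from shrinking pieces
is familiar from the puzzles of Branner--Hubbard and Yoccoz.

\section{Proof of the Theorem}

As in \cite{BE}, we refer to the classical results above for rational functions
and take $f$ to be transcendental. We put $\hJ=J\cup\{\infty\}$. Closures,
boundaries and diameters refer to the sphere. A set is \emph{locally connected
at} a point if that point has arbitrarily small connected neighborhoods in the
set; these need not be open.

We use four textbook facts. For (a) see \cite[Chapter~XI]{Nev} or
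\cite[\S 2]{Ere}, for (b) see \cite[Chapter~III]{Nev}, and for (c) and (d) see
\cite[Chapters~V and~VIII]{Nad}.
\begin{itemize}
\item[(a)] Let $w\in A$, and let $\Delta\ni w$ be a Jordan domain with
$\overline\Delta\cap A=\{w\}$. Each component of $f^{-1}(\Delta)$ is either
bounded and mapped with finite degree, branched at most over $w$, or unbounded
and a universal covering of $\Delta\setminus\{w\}$. At least one component has
degree greater than~$1$.
\item[(b)] (Lindel\"of) Let $V$ be a Jordan domain and $q\in\partial V$. Let $g$
be bounded and continuous on $\overline V\setminus\{q\}$ and holomorphic in $V$.
If $g$ has limits at $q$ along both boundary arcs ending there, then these limits
agree, and $g$ tends to their common value as $z\to q$ in $\overline V$.
\item[(c)] A continuum which is locally connected at all points outside a
countable set is locally connected, and hence arcwise connected.
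\item[(d)] If $Y$ is a non-empty proper open subset of a continuum, then every
component of $\overline Y$ meets $\overline Y\setminus Y$.
\end{itemize}

\begin{lem}\label{boundary}
We have $\partial D_1=\partial D_2=\hJ$. This set is connected, and $D_1$ and
$D_2$ are simply connected.
\end{lem}

\begin{proof}
By Picard's theorem, $D_j$ is unbounded. So $\bC\setminus\overline{D_j}$ lies in
$\C$, and it is mapped into itself since $f$ is open and $f^{-1}(D_j)=D_j$.
Montel's theorem gives $\hJ\subset\overline{D_j}$, and thus $\hJ=\partial D_j$.

A Jordan curve in the Fatou set misses one of the two domains. That domain lies
on one side of the curve, and hence so does its boundary $\hJ$. Thus no Jordan
curve in the Fatou set separates $\hJ$. It follows that $\hJ$ is connected and
that its complementary components are simply connected.
\end{proof}

Fix points $x_j\in D_j$. Let $G_j\subset D_j$ be a closed Jordan domain whose
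interior contains $x_j$, $f(x_j)$ and $A\cap D_j$, for instance the image of a
large closed subdisc of the unit disc $\D$ under a Riemann map. Put
$H_j=f^{-1}(G_j)\subset D_j$.

\begin{lem}\label{connected}
The set $H_j$ is arcwise connected, and $H_j\cup\{\infty\}$ contains an arc
$\delta_j$ from $x_j$ to $\infty$.
\end{lem}

\begin{proof}
The map $f\colon D_j\setminus f^{-1}(A)\to D_j\setminus A$ is a covering, and its
domain is connected because $f^{-1}(A)$ is discrete. A deformation retraction of
$D_j\setminus A$ onto $G_j\setminus A$ lifts to one of $D_j\setminus f^{-1}(A)$
onto $H_j\setminus f^{-1}(A)$. So the latter set is arcwise connected. The
omitted points are interior points of $H_j$, and so $H_j$ is arcwise connected as
well.

The set $H_j$ is closed in $\C$, unbounded by Picard's theorem, and locally
homeomorphic to a disc or a half-disc. Now apply (c) to the continuum
$H_j\cup\{\infty\}$.
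\end{proof}

\noindent\emph{Proof of} (ii).
Suppose that $w\in A\setminus(D_1\cup D_2)$. In the annulus
$\bC\setminus(G_1\cup G_2)$ take a cross-cut through $w$ which joins $G_1$ to
$G_2$ and avoids the other singular values. Thickening it, we get a Jordan domain
$\Delta\ni w$, disjoint from $G_1\cup G_2$, such that
$\overline\Delta\cap A=\{w\}$ and $\partial\Delta$ contains points $w_1\in G_1$
and $w_2\in G_2$.

By (a), some component $U$ of $f^{-1}(\overline\Delta\setminus\{w\})$ covers
$\overline\Delta\setminus\{w\}$ with degree $k$, where $2\le k\le\infty$.
Identify $\overline\Delta\setminus\{w\}$ with $\overline\D\setminus\{0\}$, so
that $w_1=1$ and $w_2=e^{is}$ with $0<s<2\pi$. Then $U$ becomes the half-plane
$\{\Re t\le0\}$, taken modulo $2\pi ik$ if $k<\infty$, and $f$ becomes the
exponential map. Let $\sigma_1\subset U$ be the semicircle from $0$ to $2\pi i$,
and $\sigma_2\subset U$ the semicircle from $is$ to $is+2\pi i$. As $k\ge2$,
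these are arcs which meet in exactly one point, and they cross there.

The endpoints of $\sigma_j$ lie in $H_j$, and its other points lie in
$f^{-1}(\Delta)$. By Lemma~\ref{connected} we can complete $\sigma_j$ to a Jordan
curve by an arc in $H_j$. The sets $H_1$, $H_2$ and $f^{-1}(\Delta)$ are pairwise
disjoint. So we have two Jordan curves which cross at one point and have no other
point in common. This is impossible.\hfill$\Box$

\medskip

\noindent\emph{Proof of} (i).
An invariant Fatou component is the immediate basin of an attracting fixed point
or of a petal at a fixed point of multiplier $1$, or a Siegel disc or Herman
ring, or a Baker domain, in which $f^n\to\infty$ locally uniformly
\cite[Theorem~6]{Ber}. By Picard's theorem $f$ is not injective in $D_j$, which
excludes Siegel discs and Herman rings. Suppose that $D_j$ is a Baker domain, and
let $\gamma\subset D_j$ be a path from $x_j$ to $f(x_j)$. Then the paths
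$f^n(\gamma)$ form a curve tending to $\infty$ along which $f\to\infty$. So
$\infty\in A$, contrary to (ii).

Hence $f^n$ converges locally uniformly in $D_j$ to an attracting or parabolic
fixed point $a_j\in\C$. By complete invariance, the immediate basin $D_j$ is the
whole basin.\hfill$\Box$

\medskip

\noindent\emph{Proof of} (iii).
By (ii), all asymptotic values lie in $D_1\cup D_2$. The set
$\{z:|f(z)-a|<\epsilon\}$ contains the tail of an asymptotic curve, so it has an
unbounded component. By (a), each unbounded component contains a simple curve
tending to $\infty$ on which $f\to a$, namely a lift of a radius. So if (iii)
fails, there are two disjoint such curves whose asymptotic values $a'$ and $a''$
lie in the same domain, say in $D_1$. Moreover, either $a'\ne a''$, or $a'=a''=a$
and the curves lie in different components of $\{z:|f(z)-a|<\epsilon\}$.

Tails of the two curves lie in $D_1$. Joining them in $D_1$, we obtain a Jordan
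curve in $D_1\cup\{\infty\}$. Let $V$ be the side of it that does not contain
$D_2$. Then $f$ omits $D_2$ in $V$, so $1/(f-x_2)$ is bounded there. By (b), we
have $a'=a''$, and $f(z)\to a'$ as $z\to\infty$ in $\overline V$. Thus the two
tails can be joined in $\{z:|f(z)-a'|<\epsilon\}$, a contradiction.\hfill$\Box$

\medskip

\noindent\emph{Proof of} (iv).
Put
$$
P_j=\{a_j\}\cup\bigcup_{n\ge0}f^n(G_j),\qquad P=P_1\cup P_2,\qquad
K=P\cup\delta_1\cup\delta_2 .
$$
Consecutive sets $f^n(G_j)$ intersect, and they converge to $a_j$. So $P_j$ is a
continuum in $\C$. It contains the endpoint $x_j$ of $\delta_j$, and hence $K$ is
a continuum. The components of $\Omega=\bC\setminus K$ are therefore simply
connected. The set
$$
E=K\cap\hJ
$$
consists of $\infty$ and those $a_j$ which are parabolic.

By a \emph{branch of order $n$} on a domain $U$ we mean a holomorphic map $\psi$
on $U$ with $f^n\circ\psi=\mathrm{id}$. We have $f(P)\subset P$, and $A\subset P$
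by (ii). Lifting one step at a time, we see that if $U$ is simply connected and
disjoint from $P$, then every local branch extends to $U$ and omits $P$.

\begin{lem}\label{shrink}
Let $U$ be a domain which meets $\hJ$. The branches on $U$ that omit $P$ form a
normal family. For compact $C\subset U$, the diameters of their images $\psi(C)$
tend to $0$ uniformly as the order tends to $\infty$.
\end{lem}

\begin{proof}
Normality follows from Montel's theorem. Suppose that branches $\psi_k$ of orders
$n_k\to\infty$ converge to a non-constant map $\psi$. By Lemma~\ref{boundary},
$U$ meets $D_1$. Since $\psi_k(U\cap D_1)\subset D_1$, the set $\psi(U\cap D_1)$
is a non-empty open subset of $\overline{D_1}$, and so it meets $D_1$. Hence
there is $w\ne a_1$ with $\psi(w)\in D_1$. As $f^n\to a_1$ locally uniformly in
$D_1$, we get $w=f^{n_k}(\psi_k(w))\to a_1$, a contradiction. So all such limits
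are constant.
\end{proof}

Next we show that the branches also shrink near the points of $E$.

\begin{lem}\label{ends}
For each $e\in E$ there are finitely many domains $R\subset\Omega$ which cover
$\hJ$ in a punctured neighborhood of $e$ and have the following property. Every
branch $\psi$ on $R$ extends continuously to $\overline R$, and
$\diam\psi(R)\to0$ uniformly as the order of $\psi$ tends to $\infty$.
\end{lem}

\begin{proof}
Let $e=\infty$, and let $B$ be a disc around $\infty$ disjoint from $P$. Near
$\infty$ the set $K$ coincides with the arc $\delta_1\cup\delta_2$. By the
Schoenflies theorem, $\infty$ has a neighborhood $N$ with $\overline N\subset B$
such that $N\setminus K$ consists of two domains. Take these as the domains $R$.
Every branch on $R$ extends to $B$, and Lemma~\ref{shrink} applies with
$C=\overline N$.

Now let $e$ be parabolic. By (ii) there is a disc $B$ around $e$ disjoint from
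$A$. Let $\phi$ be the branch of order $1$ on $B$ that fixes $e$. Since $P\cap J$
consists of fixed points, $e$ is the only preimage of $e$ in the compact set $P$.
So after shrinking $B$ we have $P\cap f^{-1}(B)\subset\phi(B)$. This means that
\begin{equation}\label{other}
\chi(B)\cap P=\emptyset\quad\text{for every branch $\chi\neq\phi$ of order $1$
on $B$.}
\end{equation}

The domains $R$ will be the usual repelling petals. Write
$f(z)=z+c(z-e)^{p+1}+\dots$ with $c\neq0$, and put $u(z)=-1/(pc(z-e)^p)$. Then
$$
u(f(z))=u(z)+1+o(1)\quad\text{as } z\to e .
$$
For large $M$, the set $\{\Re u<-M\}$ consists of $p$ domains $R$ with
$\overline R\subset B$ and $\phi(R)\subset R$, and $\phi^k\to e$ uniformly on
each of them. If $a_j=e$, then $\Re u\circ f^n\to+\infty$ uniformly on $G_j$. So
$\Re u$ is bounded below on $K\setminus\{e\}$, and $R\subset\Omega$ for large
$M$. For large $T$, the open set $\{\Re u+|\Im u|>T\}$ is mapped into itself and
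hence lies in the Fatou set. It contains all points sufficiently near $e$ at
which $\Re u\ge-M$. Thus the petals cover $\hJ$ in a punctured neighborhood
of~$e$.

Let $\psi$ be a branch of order $n$ on $R$, and let $k\in\{0,\dots,n\}$ be
maximal with $f^{n-k}\circ\psi=\phi^k$ on $R$. We claim that
\begin{equation}\label{factor}
\psi=\theta\circ\phi^k ,
\end{equation}
where $\theta$ is either the identity or a branch of order $n-k$ \emph{on the
whole disc} $B$ that omits $P$. This is clear if $k=n$. If $k<n$, then
$f^{n-k-1}\circ\psi=\chi\circ\phi^k$ for some branch $\chi\ne\phi$ of order $1$
on $B$. By \eqref{other}, the remaining branch of order $n-k-1$ extends to the
simply connected domain $\chi(B)$ and omits $P$. This proves the claim.

By \eqref{factor}, $\psi$ extends continuously to $\overline R$. By
Lemma~\ref{shrink}, the maps $\theta$ are equicontinuous on $\overline R$, so
$\psi(R)=\theta(\phi^k(R))$ is small if $k$ is large. By the same lemma,
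$\psi(R)\subset\theta(\overline R)$ is small if $n-k$ is large. One of $k$ and
$n-k$ is at least $n/2$, and the lemma follows.
\end{proof}

Let $R_1,\dots,R_m$ be all the domains given by Lemma~\ref{ends}. The part of
$\hJ\cap\Omega$ which they do not cover is compact. Adding one point from each
$R_i$ to it, we obtain a compact set $C\subset\Omega$ which meets every $R_i$ and
satisfies
\begin{equation}\label{cover}
\hJ\cap\Omega\subset C\cup R_1\cup\dots\cup R_m .
\end{equation}
In particular, only finitely many components of $\Omega$ meet $\hJ$.

Only countably many points have an orbit that meets $E$. Let $z$ be any other
point of $\hJ$. For $n\ge1$, let $\Omega_n$ be the component of $\Omega$
containing $f^n(z)$, and let $\psi_n$ be the branch of order $n$ on $\Omega_n$
that maps $f^n(z)$ to $z$. Then
$$
Y_n=\psi_n(\hJ\cap\Omega_n)=\hJ\cap\psi_n(\Omega_n)
$$
is an open neighborhood of $z$ in $\hJ$ which does not contain $\infty$. There
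are only finitely many different $\Omega_n$, so \eqref{cover} and
Lemmas~\ref{shrink} and~\ref{ends} give
$$
\diam Y_n\le\diam\psi_n(C\cap\Omega_n)
+2\max_{R_i\subset\Omega_n}\diam\psi_n(R_i)\to0
\quad\text{as } n\to\infty .
$$

Moreover, $\overline{Y_n}\setminus Y_n$ is finite. Indeed, each point of this set
has the form $\lim_k\psi_n(w_k)$, where the points $w_k\in\hJ\cap\Omega_n$
converge to a point $e\in\hJ\cap\partial\Omega_n\subset E$. We may assume that
all $w_k$ lie in the same $R_i$. The limit is then the value at $e$ of the
continuous extension of $\psi_n|_{R_i}$, so it is determined by $e$ and $i$.

By (d), the set $\overline{Y_n}$ has only finitely many components. The one
containing $z$ is therefore a connected neighborhood of $z$ in $\hJ$, and its
diameter tends to $0$. Thus $\hJ$ is locally connected at $z$. By (c), $\hJ$ is
locally connected.

Since $\partial D_1=\hJ$ is locally connected, Carath\'eodory's theorem
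\cite[\S 17]{Mil} shows that a Riemann map $h\colon\D\to D_1$ extends
continuously to $\overline\D$, with $h(\partial\D)=\hJ$. It remains to prove that
$h$ is injective on $\partial\D$. Suppose that two points of $\partial\D$ have
the same image $q$. The radii ending at these points are mapped onto a Jordan
curve in $D_1\cup\{q\}$. Let $V$ be the side of this curve that does not contain
$D_2$. As $\hJ=\partial D_2$, we have $\overline V\cap\hJ=\{q\}$. Since $V$ meets
$D_1$, one of the two sectors between the radii is mapped into $V$. So $h=q$ on
an arc of $\partial\D$, which is impossible by the reflection principle. Hence
$\hJ$ is a Jordan curve.\hfill$\Box$

\section{Examples}\label{examples}

\noindent{\bf Example 1.}
For $f(z)=\tan z$ the objects in the proof of (iv) are explicit. Here
$A=\{i,-i\}$, the domains $D_1$ and $D_2$ are the upper and lower half-planes,
and $a_1=a_2=0$. Take $x_1=i$, let $G_1\subset D_1$ be a closed disc containing
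$i$ and $f(i)=i\tanh1$ in its interior, and let $\delta_1$ be the vertical ray
from $i$ to $\infty$. Reflect these in the real axis to get $x_2$, $G_2$ and
$\delta_2$.

Then $K$ contains the imaginary axis and $E=\{0,\infty\}$. The sets $Y_n$ are the
real intervals that $f^n$ maps homeomorphically onto $(0,\infty)$ or
$(-\infty,0)$. One of them is $(0,t_n)$, where $t_1=\pi/2$ and
$t_{n+1}=\arctan t_n$. We have $t_n\sim\sqrt{3/(2n)}$, so the shrinking in
Lemma~\ref{ends} need not be exponential.

\medskip

\noindent{\bf Example 2.}
The proof of (ii) uses no dynamics. It shows that for transcendental $f\in S$,
any two disjoint simply connected domains with connected preimages together
contain all singular values. In this statement the finiteness of $A$ cannot be
dropped. Rempe-Gillen and Sixsmith \cite{RS} showed that for $f(z)=z+\tan z$
there are infinitely many pairwise disjoint simply connected domains with
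connected preimages. This function has critical values, and each of them lies in
at most one of these domains.

\end{document}
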